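\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\nasla}{\slashed{\nabla}}
\DeclareMathOperator{\dv}{div}

\allowdisplaybreaks

\begin{document}

\title[A Short Proof of Observability on Moving Domains]{A Short Proof of Boundary Observability for Waves on Time-Dependent Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shao's observability theorem for linear waves on domains with timelike moving boundaries.
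The proof (a) uses one divergence identity in Cartesian coordinates, with no conformal geometry and no degenerate weights, (b) treats interior, boundary, and exterior centers at once, and (c) retains the observation time, the observation region, and the dependence on the lower-order coefficients.
In an appendix, the same identity also yields Shao's Carleman estimate on the exterior of a null cone.
\end{abstract}

\maketitle

\section{Introduction} \label{sec.intro}

Shao \cite{shao} proved that a linear wave on a moving domain can be observed from a part of the boundary lying essentially outside a null cone.
His proof rests on a Carleman estimate whose weight vanishes on that cone.
The purpose of this article is to show that such a weight is unnecessary.
Our argument has three ingredients:
\begin{enumerate}
\item[(I)] A \emph{smooth} phase, obtained by adding a small convex function of a time coordinate to the squared Minkowski distance.

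\item[(II)] A pair of perturbations of this phase, which together dispose of its critical point.

\item[(III)] An ordinary cutoff along the level sets of the phase.
\end{enumerate}

\subsection{Background} \label{sec.intro_bg}

\subsubsection{Static Domains}

By duality, exact boundary controllability of a wave equation is equivalent to a bound for the energy of adjoint waves by their Neumann data \cite{lions}.
For free waves on a fixed domain, multipliers give such a bound from the set $\{ ( x - x_0 ) \cdot \nu > 0 \}$, and microlocal analysis gives it under the geometric control condition \cite{blr}.
Lower-order terms with general time dependence are treated by Carleman estimates, usually with the phase $| x - x_0 |^2 - c t^2$, $0 < c < 1$; see \cite{dzz, ltz, zhang}, and \cite{hormander, tataru} for general pseudoconvex phases.
For such terms the geometric control condition is insufficient, at least for interior observation \cite{llz}.

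\subsubsection{Moving Domains}

Early results dealt with free waves on expanding or self-similar domains \cite{bardos_chen, miranda}.
General timelike boundaries and general lower-order terms were reached in \cite{shao}.
There, a Carleman estimate is first proved for a warped metric and then transferred to Minkowski spacetime by a conformal map.
Observability is extracted from it by separate arguments for exterior and interior centers, each of which must cope with the degeneracy at the cone.

Jena \cite{jena1, jena2} adapted this method to interior observation, and Jena and Shao \cite{jena_shao} developed a curved version, again with a weight vanishing on the cone.
Closest to our approach is the work of Fu and Liao \cite{fu_liao}.
They confine interior observation on a static domain to the exterior of a cone by using a classical weight and a cutoff.

\subsection{The Main Result} \label{sec.intro_results}

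Let $\mc{U} \subseteq \R^{1+n}$, $n \geq 1$, be a generalized timelike cylinder (Definition \ref{def.gtc}), with outward Minkowski unit normal $\mc{N}$.
Given times $\tau_- < \tau_+$, write
\[
\mc{U}_\tau := \mc{U} \cap \{ t = \tau \} \text{,} \qquad Q := \mc{U} \cap \{ \tau_- < t < \tau_+ \} \text{,} \qquad \Sigma := \partial \mc{U} \cap \{ \tau_- \leq t \leq \tau_+ \} \text{.}
\]
For a bounded vector field $\mc{X}$ and a bounded function $V$ on $Q$, we consider solutions of
\begin{equation}
\label{eq.wave} - \partial_t^2 \phi + \Delta_x \phi + \mc{X} \phi + V \phi = 0 \text{,} \qquad \phi |_\Sigma = 0 \text{,} \qquad \phi \in C^2 ( Q ) \cap C^1 ( \bar{Q} ) \text{.}
\end{equation}
Let $\| \cdot \|$ be the supremum norm on $Q$, and let $| \partial \phi |^2 := ( \partial_t \phi )^2 + | \nabla_x \phi |^2$.

\begin{theorem} \label{thm.main}
Let $P = ( t_0, x_0 ) \in \R^{1+n}$, and suppose that
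\begin{equation}
\label{eq.times} \tau_+ - t_0 > R_+ \text{,} \qquad t_0 - \tau_- > R_- \text{,} \qquad R_\pm := \sup_{ ( \tau_\pm, x ) \in \partial \mc{U} } | x - x_0 | \text{.}
\end{equation}
Define
\[
f := \tfrac{1}{4} [ | x - x_0 |^2 - ( t - t_0 )^2 ] \text{,} \qquad \Gamma := \Sigma \cap \{ f > 0 \text{, } \mc{N} f > 0 \} \text{,}
\]
and let $\mc{Y}$ be any open neighborhood of $\bar{\Gamma}$ in $\Sigma$.
Then there is a constant $C$, depending only on $\mc{U}$, $P$, $\tau_\pm$, $\mc{Y}$, such that every solution of \eqref{eq.wave} satisfies
\begin{equation}
\label{eq.main} \sup_{ \tau_- \leq \tau \leq \tau_+ } \int_{ \mc{U}_\tau } ( | \partial \phi |^2 + \phi^2 ) \leq e^{ C ( 1 + \| V \|^{2/3} + \| \mc{X} \|^2 ) } \int_{ \mc{Y} } | \mc{N} \phi |^2 \text{.}
\end{equation}
If $P \notin \bar{\mc{U}}$, then \eqref{eq.main} also holds with $\Gamma$ itself in the place of $\mc{Y}$.
\end{theorem}

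This contains the main observability result of \cite{shao}, namely Theorem 1.6 there, restated as Theorem 4.14.\footnote{We follow the arXiv numbering. The Dirichlet condition is imposed on all of $\Sigma$, as it is in \cite[Theorem 1.6]{shao} and in the energy estimate used to prove \cite[Theorem 4.14]{shao}.}
The powers of $\| V \|$ and $\| \mc{X} \|$ are those of \cite[Theorems 4.1 and 4.5]{shao}, though we do not track how $C$ depends on the geometry.
The last assertion is obtained in \cite{shao} for static domains.
Exact controllability follows by the usual duality; see \cite[Section 5.2]{shao}.

\subsection{Ideas of the Proof} \label{sec.intro_ideas}

The Hessian of $f$ is a multiple of the Minkowski metric, so it vanishes in null directions.
Hence $\psi := f + \varepsilon h$ is strictly convex in null directions whenever $h$ is, however small $\varepsilon > 0$ may be.
For $h > 0$, the set $\{ \psi > 0 \}$ contains the whole slice $\{ t = t_0 \}$ and barely enters the cone.
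We may therefore cut off near $\{ \psi = 0 \}$, where nothing degenerates.
We also arrange that $\mc{N} h < 0$, so that the perturbation can only improve the sign of the boundary term.

The phase $\psi$ may have a critical point near $P$, and there the Carleman estimate loses positivity.
We therefore add the estimates for the two phases $\psi \pm \eta \partial_{x^1} \psi$.
At every point, the larger of these has nonzero gradient, and its exponential weight dominates the other.

Several of the tools are borrowed.
The multiplier identity, the exponential convexification, and the cutoff argument are classical \cite{hormander, ltz, tataru, zhang}, and the modified energy is that of \cite{dzz, shao}.
The use of two weights, each dominating at the critical points of the other, is due to Burq \cite{burq} in the elliptic setting; two nearby centers play a related role in \cite{fu_liao, shao}.
Time functions adapted to a timelike boundary appear in \cite{afs}, although we only need an elementary formula for one.
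What we add is the choice of $h$ and of the pair $\psi \pm \eta \partial_{x^1} \psi$, which lets these tools reach all of Theorem \ref{thm.main}.

\subsection{Outline of the Paper}

\begin{itemize}
\item Section \ref{sec.prelim} contains the multiplier identity and the energy estimate.

\item Section \ref{sec.carleman} proves a Carleman estimate that tolerates critical points.

\item Section \ref{sec.obs} deduces an observability criterion and then Theorem \ref{thm.main}.

\item Appendix \ref{sec.cone} gives a direct proof of \cite[Theorem 3.1]{shao}.
It is not needed for Theorem \ref{thm.main}.
\end{itemize}

\section{Preliminaries} \label{sec.prelim}

\subsection{The Geometric Setting}

We translate so that $P = 0$.
Let $g = \ip{\cdot}{\cdot} := - dt^2 + | dx |^2$, and let $\nabla$, $\nabla^2$, and $\Box = \dv \nabla$ be the associated gradient, Hessian, and wave operator.
Thus $\nabla^2 f = \frac{1}{2} g$, and $| \partial w |$ is the Euclidean length of $\nabla w$.
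We abbreviate $\partial_1 := \partial_{x^1}$.
All functions are real-valued.
The positive constants $c$, $C$ may change between lines, but they never depend on $\phi$, $\mc{X}$, $V$, or the large parameter $\lambda$.

\begin{definition}[\cite{shao}] \label{def.gtc}
An open set $\mc{U} \subseteq \R^{1+n}$ with smooth timelike boundary is a \emph{generalized timelike cylinder} if its slices $\mc{U}_\tau$ are nonempty and bounded, and some smooth future-directed timelike vector field $Z$ on $\bar{\mc{U}}$ is tangent to $\partial \mc{U}$.
\end{definition}

We normalize $Z = \partial_t + z \cdot \nabla_x$, with $| z | < 1$.
Flowing along $Z$ shows that $\bar{Q}$ is compact, and hence $| z | \leq 1 - c$ on $\bar{Q}$.
For a vector field $J \in C^1 ( Q ) \cap C^0 ( \bar{Q} )$ with integrable divergence and time component $J^t$, the divergence theorem reads
\begin{equation}
\label{eq.div} \int_Q \dv J = \int_\Sigma \ip{J}{\mc{N}} + \int_{ \mc{U}_{ \tau_+ } } J^t - \int_{ \mc{U}_{ \tau_- } } J^t \text{.}
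\end{equation}

\subsection{The Multiplier Identity}

\begin{lemma} \label{thm.id}
Given a smooth vector field $Y$, smooth functions $m$, $A$, and a $C^2$-function $w$, set
\begin{align*}
q &:= \tfrac{1}{2} \dv Y - m \text{,} & \pi ( W, W ) &:= \ip{ \nabla_W Y }{W} - m \ip{W}{W} \text{,} \\
M w &:= Y w + q w \text{,} & J &:= M w \, \nabla w - \tfrac{1}{2} ( \ip{ \nabla w }{ \nabla w } - A w^2 ) Y \text{.}
\end{align*}
Then
\begin{equation}
\label{eq.id} \dv J = M w \, ( \Box w + A w ) + \pi ( \nabla w, \nabla w ) + ( \tfrac{1}{2} Y A + m A ) w^2 + w \ip{ \nabla q }{ \nabla w } \text{.}
\end{equation}
If $w$ is $C^1$ up to $\partial \mc{U}$ and vanishes on an open piece of it, then on that piece,
\begin{equation}
\label{eq.flux} \ip{J}{\mc{N}} = \tfrac{1}{2} \ip{Y}{\mc{N}} | \mc{N} w |^2 \text{.}
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq.id}, add the three identities
\begin{align*}
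\dv ( M w \, \nabla w ) &= M w \, \Box w + \ip{ \nabla_{ \nabla w } Y }{ \nabla w } + \nabla^2 w ( Y, \nabla w ) + q \ip{ \nabla w }{ \nabla w } + w \ip{ \nabla q }{ \nabla w } \text{,} \\
- \tfrac{1}{2} \dv ( \ip{ \nabla w }{ \nabla w } Y ) &= - \nabla^2 w ( Y, \nabla w ) - ( q + m ) \ip{ \nabla w }{ \nabla w } \text{,} \\
\tfrac{1}{2} \dv ( A w^2 Y ) &= A w \, M w + ( \tfrac{1}{2} Y A + m A ) w^2 \text{.}
\end{align*}
For \eqref{eq.flux}, substitute $w = 0$ and $\nabla w = ( \mc{N} w ) \mc{N}$.
\end{proof}

\subsection{The Energy Estimate}

\begin{lemma} \label{thm.energy}
For a solution of \eqref{eq.wave}, let
\[
\kappa := 1 + \| V \|^\frac{1}{2} + \| \mc{X} \| \text{,} \qquad E ( \tau ) := \int_{ \mc{U}_\tau } ( | \partial \phi |^2 + \kappa^2 \phi^2 ) \text{.}
\]
Then $E ( \tau ) \leq C e^{ C \kappa } E ( \tau' )$ for all $\tau, \tau' \in [ \tau_-, \tau_+ ]$.
\end{lemma}

\begin{proof}
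Use Lemma \ref{thm.id} with $w = \phi$, $Y = Z$, $m = \frac{1}{2} \dv Z$, and $A = - \kappa^2$, so that $q = 0$.
The flux \eqref{eq.flux} vanishes, and
\[
- J^t = \tfrac{1}{2} ( | \partial \phi |^2 + \kappa^2 \phi^2 ) + \partial_t \phi \, ( z \cdot \nabla_x \phi )
\]
is comparable to $| \partial \phi |^2 + \kappa^2 \phi^2$.
Since $| \Box \phi | \leq \kappa | \partial \phi | + \kappa^2 | \phi |$, the identity \eqref{eq.id} gives $| \dv J | \leq C \kappa ( - J^t )$.
Now apply \eqref{eq.div} between two slices, followed by Gronwall's inequality.
\end{proof}

\section{Carleman Estimates} \label{sec.carleman}

\begin{definition} \label{def.adm}
A function $\psi \in C^\infty ( \bar{Q} )$ is \emph{admissible} if there is a smooth function $m \geq 0$ such that $\nabla^2 \psi - m g$ is positive definite at every point of $\bar{Q}$.
\end{definition}

Admissible functions are allowed to have critical points.
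This section proves the following estimate.

\begin{theorem} \label{thm.carleman}
Let $\psi$ be admissible.
For each sufficiently small $\eta > 0$, there are $\gamma, C > 0$ with the following property.
Let $\lambda \geq C$, and set
\[
\Psi := \psi + \eta | \partial_1 \psi | \text{,} \qquad \zeta := \exp ( 2 \lambda e^{ \gamma \Psi } ) \text{,} \qquad \Sigma_\eta := \Sigma \cap \{ \mc{N} \psi + \eta | \mc{N} \partial_1 \psi | > 0 \} \text{.}
\]
If $\phi \in C^2 ( Q ) \cap C^1 ( \bar{Q} )$ vanishes on $\Sigma$ and near $\{ t = \tau_\pm \}$, and $\Box \phi$ is bounded, then
\begin{equation}
\label{eq.carleman} \int_Q \zeta ( | \partial \phi |^2 + \lambda^2 \phi^2 ) \leq \frac{C}{\lambda} \int_Q \zeta | \Box \phi |^2 + C \int_{ \Sigma_\eta } \zeta | \mc{N} \phi |^2 \text{.}
\end{equation}
\end{theorem}

\subsection{The Two Phases}

Define
\[
\psi_\pm := \psi \pm \eta \partial_1 \psi \text{,} \qquad K_\pm := \bar{Q} \cap \{ \pm \partial_1 \psi \geq 0 \} = \bar{Q} \cap \{ \psi_\pm = \Psi \} \text{.}
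\]
The compact sets $K_\pm$ cover $\bar{Q}$.
For small $\eta$, the forms $H_\pm := \nabla^2 \psi_\pm - m g$ are positive definite on $\bar{Q}$.
Admissibility also gives $\partial_1^2 \psi > m \geq 0$, so that
\begin{equation}
\label{eq.noncritical} \pm \partial_1 \psi_\pm = | \partial_1 \psi | + \eta \partial_1^2 \psi > 0 \quad \text{on } K_\pm \text{.}
\end{equation}

Next, let $F_\pm := e^{ \gamma \psi_\pm }$, $m_\pm := \gamma F_\pm m$, and $\sigma_\pm := \ip{ \nabla \psi_\pm }{ \nabla \psi_\pm }$.
By the chain rule,
\begin{align*}
\pi_\pm &:= \nabla^2 F_\pm - m_\pm g = \gamma F_\pm ( H_\pm + \gamma \, d \psi_\pm^2 ) \text{,} \\
B_\pm &:= ( \nabla^2 F_\pm + m_\pm g ) ( \nabla F_\pm, \nabla F_\pm ) = ( \gamma F_\pm )^3 [ H_\pm ( \nabla \psi_\pm, \nabla \psi_\pm ) + 2 m \sigma_\pm + \gamma \sigma_\pm^2 ] \text{.}
\end{align*}
The first term in the bracket is positive on $K_\pm$ by \eqref{eq.noncritical}, and the other two sum to at least $- m^2 / \gamma$.
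Thus we can fix $\gamma$ so large that
\begin{equation}
\label{eq.positive} \pi_\pm \text{ is positive definite on } \bar{Q} \text{,} \qquad B_\pm \geq c \text{ on } K_\pm \text{.}
\end{equation}

\subsection{A Pointwise Inequality}

Let $\lambda \geq 1$.
For each sign, apply Lemma \ref{thm.id} to $w_\pm := e^{ \lambda F_\pm } \phi$, with $Y = \nabla F_\pm$, with $A = \lambda^2 \ip{Y}{Y}$, and with $m_\pm$ in the role of $m$.
Then $\pi = \pi_\pm$ and $\frac{1}{2} Y A + m_\pm A = \lambda^2 B_\pm$.
Expanding $\Box ( e^{ - \lambda F_\pm } w_\pm )$ gives
\[
\Box w_\pm + A w_\pm = e^{ \lambda F_\pm } \Box \phi + 2 \lambda ( M w_\pm + m_\pm w_\pm ) \text{.}
\]
We multiply by $M w_\pm$, complete two squares, and use $e^{ 2 \lambda F_\pm } \leq \zeta$ to obtain
\[
M w_\pm \, ( \Box w_\pm + A w_\pm ) \geq - \frac{ \zeta }{ 4 \lambda } | \Box \phi |^2 - \lambda m_\pm^2 w_\pm^2 \text{.}
\]
The last term of \eqref{eq.id} is at most $C | w_\pm | | \partial w_\pm |$ in size.
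Since $\pi_\pm$ is positive definite, it follows that
\begin{equation}
\label{eq.pointwise} \dv J + \frac{ \zeta }{ 4 \lambda } | \Box \phi |^2 \geq S_\pm := c | \partial w_\pm |^2 + ( \lambda^2 B_\pm - C \lambda ) w_\pm^2 \text{.}
\end{equation}

\subsection{The Integral Estimate}

The current $J$ vanishes at $t = \tau_\pm$.
By \eqref{eq.flux}, its flux through $\Sigma$ is $\frac{1}{2} \gamma F_\pm ( \mc{N} \psi_\pm ) e^{ 2 \lambda F_\pm } | \mc{N} \phi |^2$, which is nonpositive outside $\Sigma_\eta$.
Integrating \eqref{eq.pointwise}, we see that $\int_Q ( S_+ + S_- )$ is bounded above by the right-hand side of \eqref{eq.carleman}.

It remains to bound $S_+ + S_-$ from below.
By symmetry we may work on $K_+$, where $e^{ 2 \lambda F_+ } = \zeta$ and $w_-^2 \leq w_+^2$.
By \eqref{eq.positive}, the compact set $\{ B_- \leq 0 \}$ is disjoint from $K_-$, so $F_- \leq F_+ - c$ on it.
Therefore $B_- w_-^2 \geq - C e^{ - c \lambda } w_+^2$ everywhere.
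For large $\lambda$, we conclude that on $K_+$,
\[
S_+ + S_- \geq c | \partial w_+ |^2 + ( c \lambda^2 - C \lambda - C \lambda^2 e^{ - c \lambda } ) w_+^2 \geq c \, \zeta ( | \partial \phi |^2 + \lambda^2 \phi^2 ) \text{,}
\]
where the last step uses $e^{ \lambda F_+ } | \partial \phi | \leq | \partial w_+ | + C \lambda | w_+ |$.
This proves Theorem \ref{thm.carleman}. \qed

\section{Observability Estimates} \label{sec.obs}

We first reduce observability to the existence of a suitable admissible function, and then construct one.

\subsection{A General Criterion}

\begin{proposition} \label{thm.criterion}
Let $\psi$ be admissible, positive on $\bar{Q} \cap \{ t = 0 \}$, and negative on $\bar{Q} \cap \{ t = \tau_\pm \}$.
Then \eqref{eq.main} holds for every open set $\mc{Y} \subseteq \Sigma$ that contains
\[
G_\psi := \Sigma \cap \{ \psi \geq 0 \text{, } \mc{N} \psi \geq 0 \} \text{.}
\]
\end{proposition}

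\begin{proof}
Choose $0 < \delta < \min | \tau_\pm |$ so that $\psi \geq 3 \delta$ on $\bar{Q} \cap \{ | t | \leq \delta \}$.
On the compact set $( \Sigma \setminus \mc{Y} ) \cap \{ \psi \geq 0 \}$ we have $\mc{N} \psi < 0$.
Hence we can fix $\eta$ in Theorem \ref{thm.carleman} so small that
\[
\Sigma_\eta \cap \{ \psi \geq 0 \} \subseteq \mc{Y} \text{,} \qquad \psi \leq \Psi \leq \psi + \delta \text{.}
\]

Let $\chi$ be a smooth function of $\psi$, equal to $0$ for $\psi \leq 0$ and to $1$ for $\psi \geq \delta$.
If $\phi$ solves \eqref{eq.wave}, then Theorem \ref{thm.carleman} applies to $\tilde{\phi} := \chi \phi$.
We have $\mc{N} \tilde{\phi} = \chi \mc{N} \phi$ on $\Sigma$, and
\begin{equation}
\label{eq.commute} \Box \tilde{\phi} = - ( \mc{X} \tilde{\phi} + V \tilde{\phi} ) + [ 2 \ip{ \nabla \chi }{ \nabla \phi } + ( \Box \chi + \mc{X} \chi ) \phi ] \text{.}
\end{equation}
Take $\lambda := L ( 1 + \| V \|^{2/3} + \| \mc{X} \|^2 )$, with $L \geq 3$ to be chosen.
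Then
\[
\| \mc{X} \|^2 \leq \lambda / L \text{,} \qquad \| V \|^2 \leq \lambda^3 / L \text{,} \qquad \kappa \leq 3 \lambda / L \leq \lambda \text{.}
\]
For large $L$, the contribution of $\mc{X} \tilde{\phi} + V \tilde{\phi}$ is thus absorbed into the left-hand side of \eqref{eq.carleman}.
The square bracket in \eqref{eq.commute} is bounded by $C ( | \partial \phi | + \kappa | \phi | )$ and is supported in $\{ \Psi \leq 2 \delta \}$.
For $| t | \leq \delta$, on the other hand, $\tilde{\phi} = \phi$ and $\Psi \geq 3 \delta$.
Dividing \eqref{eq.carleman} by $\exp ( 2 \lambda e^{ 3 \gamma \delta } )$, we obtain
\[
\int_{ - \delta }^\delta E ( \tau ) \, d \tau \leq C e^{ - c \lambda } \sup E + C e^{ C \lambda } \int_{ \mc{Y} } | \mc{N} \phi |^2 \text{,}
\]
with constants independent of $L$.
By Lemma \ref{thm.energy}, the left-hand side is at least $c e^{ - C \lambda / L } \sup E$.
Since $\lambda \geq L$, we can fix $L$ so large that the first term on the right is absorbed, and \eqref{eq.main} follows.
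\end{proof}

\subsection{The Perturbation} \label{sec.obs_h}

\begin{lemma} \label{thm.h}
For every $K > 0$, there is a positive function $h \in C^\infty ( \bar{Q} )$ such that $\mc{N} h < - K h$ on $\Sigma$, and such that $f + \varepsilon h$ is admissible for all small $\varepsilon > 0$.
\end{lemma}

\begin{proof}
We bend the time coordinate in a thin layer along the boundary.
Let $\varrho \in C^\infty ( \bar{\mc{U}} )$ be a boundary defining function, positive in $\mc{U}$ and normalized so that $\nabla \varrho = - \mc{N}$ on $\partial \mc{U}$.
For small $\delta > 0$, set
\[
\theta := t + \delta \beta ( 1 - e^{ - \varrho / \delta } ) \text{,} \qquad \beta := \tfrac{1}{2} - \ip{ \nabla \varrho }{ \nabla t } \text{.}
\]
On $\Sigma$ we have $\beta = \frac{1}{2} + \mc{N} t$, and so $\mc{N} \theta = \mc{N} t - \beta = - \frac{1}{2}$.

Uniformly on $\bar{Q}$, we have $\nabla \theta = T_s + O ( \delta )$, where $T_s := \nabla t + s \beta \nabla \varrho$ and $s = e^{ - \varrho / \delta }$.
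On $\Sigma$,
\[
\ip{ T_s }{ T_s } = - 1 - 2 s \beta \mc{N} t + s^2 \beta^2
\]
is convex in $s$, and it equals $-1$ at $s = 0$ and $- \frac{3}{4} - ( \mc{N} t )^2$ at $s = 1$.
Hence $\ip{ T_s }{ T_s } \leq - \frac{2}{3}$ for all $s \in [ 0, 1 ]$ on a fixed neighborhood of $\Sigma$.
Outside this neighborhood, $e^{ - \varrho / \delta } \rightarrow 0$ uniformly as $\delta \searrow 0$.
We can therefore fix $\delta$ so that $\ip{ \nabla \theta }{ \nabla \theta } \leq - \frac{1}{2}$ on $\bar{Q}$.
Splitting vectors along $\nabla \theta$ and its spacelike orthogonal complement then shows that $d \theta^2 + \frac{1}{4} g$ is positive definite.

Now let $h := e^{ \mu \theta }$, so that
\[
\mc{N} h = - \tfrac{1}{2} \mu h \text{,} \qquad \nabla^2 ( f + \varepsilon h ) - ( \tfrac{1}{2} - \tfrac{1}{4} \varepsilon \mu^2 h ) g = \varepsilon \mu^2 h \, ( d \theta^2 + \tfrac{1}{4} g + \mu^{-1} \nabla^2 \theta ) \text{.}
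\]
Fix $\mu > 2 K$ so large that the last form is positive definite.
For small $\varepsilon$, the function $m := \frac{1}{2} - \frac{1}{4} \varepsilon \mu^2 h$ is nonnegative, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}} \label{sec.obs_proof}

We begin by comparing $f$ and $\mc{N} f$ along the flow of $Z$.
Since $\nabla^2 f = \frac{1}{2} g$ and $\ip{Z}{\mc{N}} = 0$, we have on $\Sigma$ that
\[
Z f = \tfrac{1}{2} ( z \cdot x - t ) \text{,} \qquad Z ( \mc{N} f ) = \ip{ \nabla f }{ \nabla_Z \mc{N} } \text{.}
\]
Where $f \leq 0$, we have $| x | \leq | t |$, and so $| Z ( \mc{N} f ) | \leq C | t |$.
As $| z | \leq 1 - c$, there is a $K > 0$ such that
\begin{equation}
\label{eq.flow} - ( \operatorname{sgn} t ) Z f \geq c | t | \text{,} \qquad | Z ( \mc{N} f ) | \leq K | Z f | \qquad \text{on } \Sigma \cap \{ f \leq 0 \} \text{.}
\end{equation}

Take $h$ from Lemma \ref{thm.h}, with this $K$, and let $\psi := f + \varepsilon h$.
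Then $\psi > 0$ at $t = 0$.
By \eqref{eq.times}, $f$ is negative on $\bar{Q} \cap \{ t = \tau_\pm \}$, and so is $\psi$ for small $\varepsilon$.
By Proposition \ref{thm.criterion} and the compactness of $\bar{\Gamma}$, it suffices to show that every $p \in G_\psi$ lies within Euclidean distance $C \sqrt{ \varepsilon }$ of $\bar{\Gamma}$, with $C$ independent of $\varepsilon$.

At such a point,
\begin{equation}
\label{eq.G} f (p) \geq - \varepsilon h (p) \text{,} \qquad \mc{N} f (p) > K \varepsilon h (p) > 0 \text{.}
\end{equation}
If $f (p) > 0$, then $p \in \Gamma$.
Otherwise, follow the integral curve of $Z$ from $p$ toward $\{ t = 0 \}$, and stop at the first point $p'$ (possibly $p$ itself) where $f = 0$.
This point exists because $f \geq 0$ at $t = 0$.
By \eqref{eq.flow} and \eqref{eq.G}, $f$ is monotone along this arc and changes by at most $\varepsilon h (p)$.
Integrating \eqref{eq.flow} gives
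\[
| t (p) - t (p') |^2 \leq t (p)^2 - t (p')^2 \leq C \varepsilon \text{,} \qquad \mc{N} f (p') \geq \mc{N} f (p) - K \varepsilon h (p) > 0 \text{.}
\]
The first bound yields $| p - p' | \leq C \sqrt{ \varepsilon }$.
The second shows that $p'$ is not the vertex of the cone, where $\nabla f = 0$, and thus $t (p') \neq 0$.
By \eqref{eq.flow}, the curve enters $\{ f > 0 \text{, } \mc{N} f > 0 \}$ immediately after $p'$.
Hence $p' \in \bar{\Gamma}$, and \eqref{eq.main} is proved.

For the last assertion, suppose $P \notin \bar{\mc{U}}$.
Then $f$ has a positive minimum $f_0$ on $\bar{Q} \cap \{ t = 0 \}$.
For small $\varepsilon$, the function $\psi - f_0$ satisfies the hypotheses of Proposition \ref{thm.criterion}, and $\varepsilon h < f_0$.
It follows that $G_{ \psi - f_0 } \subseteq \Gamma$.
Since $\Gamma$ is open in $\Sigma$, we may take $\mc{Y} = \Gamma$. \qed

\begin{remark} \label{rmk.simple}
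Suppose $\mc{Y}$ contains $G_f = \Sigma \cap \{ f \geq 0 \text{, } \mc{N} f \geq 0 \}$, as it does whenever $G_f = \bar{\Gamma}$.
Then Sections \ref{sec.obs_h} and \ref{sec.obs_proof} can be skipped.
Indeed, for small $\varepsilon$, the quadratic $\psi := f + \varepsilon ( 1 + t^2 )$ is admissible, with $m = \frac{1}{2} - \varepsilon$, and $G_\psi \subseteq \mc{Y}$ by compactness.
\end{remark}

\begin{remark}
The proof of \cite[Theorem 4.14]{shao} concludes by continuity in the center and in the warping parameter.
That step is justified in the situation of Remark \ref{rmk.simple}, but it needs a supplement in general.
For example, take a static planar domain containing $x_0$, whose boundary includes three segments lying on rays from $x_0$, with outward unit normals summing to zero.
The interiors of these segments miss $\bar{\Gamma}$, yet any displacement of $x_0$ makes $\mc{N} f$ positive on the whole of one segment.
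The condition $\mc{N} h < - K h$ is what handles such cases here.
\end{remark}

\appendix

\section{The Carleman Estimate Outside a Null Cone} \label{sec.cone}

The Carleman estimate of \cite{shao} has uses beyond Theorem \ref{thm.main}; see, for instance, \cite{jena2}.
We show that it also follows from Lemma \ref{thm.id}.
The weight and the multiplier are Shao's, and the simplification is that we compute directly in the flat metric.

Let $r := | x |$, $u := \frac{1}{2} ( t - r )$, and $v := \frac{1}{2} ( t + r )$.
Then $f = - u v$ and $g = - 4 \, du \, dv + \slashed{g}$, where $\slashed{g}$ is the angular part of $g$.
Let $\nasla$ be the angular gradient, and let $\mc{D} := \{ f > 0 \}$.

\begin{theorem}[{\cite[Theorem 3.1]{shao}}]
Suppose $\bar{\mc{U}} \cap \mc{D} \subseteq \{ r < R \}$.
Let $a \geq 1$ and $\varepsilon, b > 0$, with $b R$ sufficiently small and $\varepsilon / b$ sufficiently small depending on $n$.
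Set\footnote{This is the weight produced by the proof in \cite{shao} and quoted in \cite{jena2}. Two signs are reversed in its displayed definition in the arXiv version of \cite{shao}.}
\[
\xi := ( 1 + \varepsilon u ) ( 1 - \varepsilon v ) \text{,} \qquad s := f / \xi \text{,} \qquad \zeta := s^{2a} e^{ 4 a b \sqrt{s} } \text{.}
\]
There is a universal $c > 0$ such that, for all $\phi \in C^2 ( \mc{U} ) \cap C^1 ( \bar{\mc{U}} )$ vanishing on $\partial \mc{U} \cap \mc{D}$,
\begin{align}
\label{eq.cone} &c \int_{ \mc{U} \cap \mc{D} } \zeta \Big[ \frac{ \varepsilon }{r} ( | u \partial_u \phi |^2 + | v \partial_v \phi |^2 + f | \nasla \phi |^2 ) + b a^2 f^{ - \frac{1}{2} } \phi^2 \Big] \\
\notag &\qquad \leq \frac{1}{a} \int_{ \mc{U} \cap \mc{D} } \zeta f | \Box \phi |^2 + \int_{ \partial \mc{U} \cap \mc{D} } \zeta [ ( 1 - \varepsilon r ) \mc{N} f + \varepsilon f \mc{N} r ] | \mc{N} \phi |^2 \text{.}
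\end{align}
\end{theorem}

\begin{proof}
We work on $\mc{U} \cap \mc{D}$, where $\frac{1}{2} \leq \xi \leq 1$, $b \sqrt{s} \leq 1$, and $r^{-1} \leq f^{ - 1/2 }$.

\emph{The multiplier.}
Let $L_1 := u ( 1 + \varepsilon u ) \partial_u$ and $L_2 := v ( 1 - \varepsilon v ) \partial_v$, so that $L_1 s = L_2 s = s$.
In Lemma \ref{thm.id}, take
\[
Y := \xi^2 \nabla s = ( 1 - \varepsilon r ) \nabla f + \varepsilon f \nabla r = \tfrac{1}{2} ( L_1 + L_2 ) \text{,} \qquad m := \tfrac{1}{2} ( 1 - \varepsilon r ) + \omega \text{,} \qquad \omega := \frac{ \varepsilon f }{ 2 r } \text{.}
\]
The mixed terms in $\ip{ \nabla_W Y }{W}$ cancel, and $\nabla^2 r = r^{-1} \slashed{g}$.
Hence
\[
\pi = \omega ( 2 \slashed{g} - g ) \text{,} \qquad q = \tfrac{ n - 1 }{4} ( 1 - \varepsilon r ) + ( n - 2 ) \omega \text{.}
\]
In particular $| q | \leq C_n$, and $| \Box q | \leq C_n \varepsilon / r$ by homogeneity.
Since $L_1 w \, L_2 w = - f \xi \, \partial_u w \, \partial_v w$ and $L_1 w + L_2 w = 2 ( M w - q w )$, we have
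\begin{equation}
\label{eq.cone_pi} \pi ( \nabla w, \nabla w ) = \omega | \nasla w |^2 + \frac{ \varepsilon }{ 4 r \xi } [ ( L_1 w )^2 + ( L_2 w )^2 - 4 ( M w - q w )^2 ] \text{.}
\end{equation}
Moreover, $\ip{Y}{Y} = f \xi$ and $Y ( f \xi ) = ( 1 - \varepsilon r ) f \xi$.
For any function $G$, it follows that
\begin{equation}
\label{eq.cone_Y} ( Y + 2 m ) \frac{G}{ f \xi } = \frac{ Y G + 2 \omega G }{ f \xi } \text{.}
\end{equation}

\emph{The conjugation.}
Let $\ell := \frac{1}{2} \log \zeta$ and $w := e^\ell \phi$, and set
\[
p := a ( 1 + b \sqrt{s} ) \text{,} \qquad k := \frac{p}{ f \xi } \text{,} \qquad A := \frac{ p^2 - Y p }{ f \xi } \text{.}
\]
Then $\nabla \ell = k Y$, and \eqref{eq.cone_Y} gives $\Box \ell = 2 k ( q + \omega ) + Y p / ( f \xi )$.
Consequently, $\Box w + A w = e^\ell \Box \phi + 2 k ( M w + \omega w )$.
Since $k \geq a / f$, this implies
\begin{equation}
\label{eq.cone_M} M w \, ( \Box w + A w ) \geq k ( M w )^2 - \frac{ \zeta f }{ 2 a } | \Box \phi |^2 - 2 k \omega^2 w^2 \text{.}
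\end{equation}
From $Y p = \frac{1}{2} a b \sqrt{s} \leq p^2$ and \eqref{eq.cone_Y}, we also obtain
\begin{equation}
\label{eq.cone_A} \tfrac{1}{2} Y A + m A = \frac{ ( p - \frac{1}{4} ) Y p + \omega ( p^2 - Y p ) }{ f \xi } \geq \tfrac{3}{8} b a^2 f^{ - \frac{1}{2} } \text{.}
\end{equation}

Replacing $J$ by $J' := J - \frac{1}{2} w^2 \nabla q$ turns the last term of \eqref{eq.id} into $- \frac{1}{2} w^2 \Box q$ and preserves \eqref{eq.flux}.
Insert \eqref{eq.cone_pi}, \eqref{eq.cone_M}, and \eqref{eq.cone_A}.
Because $2 \varepsilon / ( r \xi ) \leq k$ and $k \omega^2 \leq C a \varepsilon / r$, we find
\[
\dv J' + \frac{ \zeta f }{ 2 a } | \Box \phi |^2 \geq \frac{ \varepsilon }{ 4 r } [ ( L_1 w )^2 + ( L_2 w )^2 + f | \nasla w |^2 ] + ( \tfrac{3}{8} b - C_n \varepsilon ) a^2 f^{ - \frac{1}{2} } w^2 \text{.}
\]
Now $e^\ell L_i \phi = L_i w - p w$, with $p \leq 2 a$.
As $\varepsilon / b$ is small, the right-hand side dominates a universal multiple of the integrand on the left of \eqref{eq.cone}.

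\emph{The integration.}
We may assume that the right-hand side of \eqref{eq.cone} is finite.
Integrate the last inequality against $\chi ( f / \delta )$, where $\chi$ is smooth and nondecreasing, equal to $0$ on $( - \infty, 1 ]$ and to $1$ on $[ 2, \infty )$.
For fixed $\phi$ and fixed parameters,
\[
\nabla w = e^\ell ( k \phi Y + \nabla \phi ) \text{,} \qquad e^\ell = O ( f^a ) \text{,} \qquad k, A = O ( f^{-1} ) \text{,} \qquad Y f, \ip{Y}{Y} = O (f) \text{,}
\]
while $Y$, $\nabla f$, $\nabla q$, and $\nabla \phi$ are bounded.
Thus $\ip{J'}{ \nabla f } = O ( f^{2a} )$, and the term in which the derivative falls on the cutoff is $O ( \delta^{ 2 a - 1 } )$.
Letting $\delta \searrow 0$ and using \eqref{eq.flux} yields \eqref{eq.cone}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afs}
L.~Ak\'e Hau, J.~L. Flores, and M.~S\'anchez, \emph{Structure of globally hyperbolic spacetimes with timelike boundary}, arXiv:1808.04412.

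\bibitem{bardos_chen}
C.~Bardos and G.~Chen, \emph{Control and stabilization for the wave equation, part III: domain with moving boundary}, SIAM J. Control Optim. \textbf{19} (1981), 123--138.

\bibitem{blr}
C.~Bardos, G.~Lebeau, and J.~Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. \textbf{30} (1992), 1024--1065.

\bibitem{burq}
N.~Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. \textbf{180} (1998), 1--29.

\bibitem{dzz}
T.~Duyckaerts, X.~Zhang, and E.~Zuazua, \emph{On the optimality of the observability inequalities for parabolic and hyperbolic systems with potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 1--41.

\bibitem{fu_liao}
X.~Fu and Z.~Liao, \emph{Observability estimate for the wave equation with variable coefficients}, arXiv:2112.09537.

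\bibitem{hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985, Chapter 28.

\bibitem{jena1}
V.~K. Jena, \emph{Carleman estimate for ultrahyperbolic operators and improved interior control for wave equations}, arXiv:2006.16199.

\bibitem{jena2}
V.~K. Jena, \emph{Interior control of waves on time dependent domains}, arXiv:2202.05205.

\bibitem{jena_shao}
V.~K. Jena and A.~Shao, \emph{Control of waves on Lorentzian manifolds with curvature bounds}, arXiv:2112.09539.

\bibitem{ltz}
I.~Lasiecka, R.~Triggiani, and X.~Zhang, \emph{Nonconservative wave equations with unobserved Neumann B.C.: global uniqueness and observability in one shot}, Contemp. Math. \textbf{268} (2000), 227--325.

\bibitem{llz}
Z.~Liao, Q.~L\"u, and X.~Zhang, \emph{Observability of wave equations with time- and space-dependent potentials: a counterexample under GCC and a positive criterion on the disk}, arXiv:2610.25327.

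\bibitem{lions}
J.-L. Lions, \emph{Exact controllability, stabilization and perturbations for distributed systems}, SIAM Rev. \textbf{30} (1988), 1--68.

\bibitem{miranda}
M.~Milla Miranda, \emph{Exact controllability for the wave equation in domains with variable boundary}, Rev. Mat. Univ. Complut. Madrid \textbf{9} (1996), 435--457.

\bibitem{shao}
A.~Shao, \emph{On Carleman and observability estimates for wave equations on time-dependent domains}, Proc. Lond. Math. Soc. \textbf{119} (2019), 998--1064; arXiv:1805.07859.

\bibitem{tataru}
D.~Tataru, \emph{Carleman estimates and unique continuation for solutions to boundary value problems}, J. Math. Pures Appl. \textbf{75} (1996), 367--408.

\bibitem{zhang}
X.~Zhang, \emph{Explicit observability inequalities for the wave equation with lower order terms by means of Carleman inequalities}, SIAM J. Control Optim. \textbf{39} (2000), 812--834.

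\end{thebibliography}

\end{document}
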